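\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}

\begin{document}

\title[Exact exponents in parabolic Morrey estimates]
{On the exact range of exponents in the parabolic Adams and
Chiarenza--Frasca theorems with mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents, endpoints included, for which heat potentials act
between parabolic Morrey spaces with mixed norms. We also find all such
spaces of coefficients $b$ for which $b$ times the heat potential is a
bounded operator in a given mixed-norm Morrey or Lebesgue space. This
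enlarges the ranges obtained by N.V. Krylov and yields new estimates of
$Du$ and $b^{i}D_{i}u$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$ and write the points of $\bR^{d+1}$ as $z=(t,x)$, $t\in\bR$,
$x\in\bR^{d}$. By a theorem of D.~Adams \cite{Ad}, the Riesz potential of
order $\alpha$ takes a function whose $L_{p}$-averages over balls of radius
$\rho$ are $O(\rho^{-\beta})$ into one whose $L_{r}$-averages are
$O(\rho^{\alpha-\beta})$, where $r(\beta-\alpha)=p\beta$. N.V.~Krylov
\cite{Kr1} carried this over to the heat potentials $P_{\alpha}$ and the
parabolic Morrey spaces $E_{p,q,\beta}$, in which $p$ is the exponent in $x$
and $q$ is the exponent in $t$. His Theorem 5.6 says that
\begin{equation}\label{A}
\|P_{\alpha}f\|_{E_{r,s,\beta-\alpha}}\leq N\|f\|_{E_{p,q,\beta}}
\quad\text{for all } f\geq0,
\end{equation}
provided that
\begin{equation}\label{prop}
r/p=s/q=\beta/(\beta-\alpha).
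\end{equation}
The corresponding local estimate of the gradient, Theorem 5.11, is the most
general embedding in \cite{Kr1}. These results serve to control the drift
term $b^{i}D_{i}u$ of a parabolic equation by means of the inequality
\begin{equation}\label{B}
\|bP_{\alpha}f\|_{E_{p,q,\beta}}\leq
N\|b\|_{E_{p_{0},q_{0},\alpha}}\|f\|_{E_{p,q,\beta}}
\quad\text{for all } b,f\geq0.
\end{equation}
In \cite{Kr1} it is obtained, with $\alpha=1$, in two situations. One is
$p_{0}=\beta p$, $q_{0}=\beta q$ (Remark 5.8). The other, modeled on a result
of Chiarenza and Frasca \cite{CF}, is $E_{p,q,\beta}=L_{p}$ and
$p_{0}=q_{0}>p$ (Theorem 4.1).

The second result was later extended to all $\alpha$ in \cite{Kr2}, and to
the Lebesgue spaces $L_{p,q}$, with $p_{0}=q_{0}>p\vee q$, in Section 2 of
\cite{Kr4}. Applications to diffusion processes can be found in \cite{Kr3}.
In the elliptic setting \eqref{B} is known as Olsen's inequality \cite{Ol}.
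Without mixed norms it holds for $p_{0}>p$ and fails for $p_{0}=p$, see
Sawano, Sugano, and Tanaka \cite{SST}. For isotropic Morrey spaces with mixed
norms, the analog of \eqref{A} with proportional exponents is due to Nogayama
\cite{No}; proportionality is also assumed in the recent extension
\cite[Theorem 6.24]{BGX}. An Olsen inequality in those spaces, under
sufficient conditions of the type $p_{0}>p$, $q_{0}>p\vee q$, is due to
Nogayama, Ono, Salim, and Sawano \cite{NOSS}.

Here we give necessary and sufficient conditions for both \eqref{A} and
\eqref{B}. After some preparations in Section \ref{s2}, we treat \eqref{A} in
Section \ref{s3} (Theorem \ref{thA}). The true range is a polygon in the
$(1/r,1/s)$-plane. It is strictly larger than the range provided by
\eqref{prop} and H\"older's inequality whenever
$\beta>(d/p)\wedge(2/q)$. The local estimate of the gradient is improved
accordingly. Section \ref{s4} deals with \eqref{B} (Theorem \ref{thB}). It
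turns out that there is a threshold at $q_{0}=p$, which compares the time
exponent of $b$ with the space exponent of $f$. Above it the conditions
$p_{0}>p$, $q_{0}>q$ suffice. Below it \eqref{B} holds only if it follows
from Theorem \ref{thA} and H\"older's inequality. There are also two
borderline families of valid estimates, in which $b$ has no extra summability
in one of the variables. They improve Theorem 4.1 of \cite{Kr1} already in
$L_{p}$. The necessity parts of both theorems are proved in Section \ref{s5}.
Remarks \ref{remA} and \ref{remB} say which cases were known before.

Let us fix the notation. For $p,q\in[1,\infty]$ we write $\|\cdot\|_{p}$ for
the norm in $L_{p}(\bR^{d})$ or $L_{p}(\bR)$, and $\|f\|_{p,q}$ for the
$L_{q}(\bR)$-norm of $\|f(t,\cdot)\|_{p}$. Put $p'=p/(p-1)$ and
$$
\kappa(p,q)=\frac dp+\frac2q,\qquad
Q_{\rho}(z)=z+[0,\rho^{2})\times[0,\rho)^{d},\qquad Q_{\rho}=Q_{\rho}(0),
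$$
$$
\|f\|_{E_{p,q,\beta}}=\sup_{\rho>0,\,z\in\bR^{d+1}}
\rho^{\beta-\kappa(p,q)}\|fI_{Q_{\rho}(z)}\|_{p,q},
$$
$$
P_{\alpha}f(t,x)=\int_{0}^{\infty}\int_{\bR^{d}}
\tau^{(\alpha-d-2)/2}e^{-|y|^{2}/\tau}f(t+\tau,x+y)\,dy\,d\tau .
$$
The symbols $Du$ and $D^{2}u$ refer to derivatives in $x$. All functions are
measurable. By $N$ we denote finite constants depending only on $d$, the
exponents, and the constants in the hypotheses.

\begin{remark}\label{rem1}
In \cite{Kr1} the norms are defined through translates of the cylinders
$C_{\rho}=[0,\rho^{2})\times\{|x|<\rho\}$, which gives equivalent norms. The
space $E_{p,q,\beta}$ is trivial if $\beta>\kappa(p,q)$ and equals $L_{p,q}$
if $\beta=\kappa(p,q)$. If $\beta\leq\kappa(p,q)$ and $f$ vanishes outside
$Q_{R}$, only $\rho\leq R$ matter in the supremum. Both \eqref{A} and
\eqref{B} are invariant under translations and under the dilations
$(t,x)\to(\rho^{2}t,\rho x)$. Hence, to prove them, it is enough to estimate
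the mixed Lebesgue norm over $Q_{1}$ of the function on the left.
\end{remark}

\section{Preliminary estimates}\label{s2}

From now on, unless stated otherwise,
\begin{equation}\label{stand}
p,q\in(1,\infty),\qquad A=d/p,\quad B=2/q,\qquad 0<\alpha<\beta\leq A+B .
\end{equation}
Our conditions are expressed through the polygon
$$
\Pi=\{(\xi,\eta)\in[0,d]\times[0,2]:\ \xi/p+\eta/q\leq\beta\}
$$
and the function
$$
\Lambda(\lambda,\mu)=\max_{(\xi,\eta)\in\Pi}
\Big(\lambda\frac{\xi}{p}+\mu\frac{\eta}{q}\Big),
\qquad\lambda,\mu\in[0,1].
$$
One may think of $\xi$ and $\eta$ as the codimensions, in space and in time,
of a set on which $f$ concentrates. With $\bar A=A\wedge\beta$ and
$\bar B=B\wedge\beta$ we have
\begin{equation}\label{Lam}
\Lambda(\lambda,\mu)=
\begin{cases}
\beta\mu+\bar A(\lambda-\mu)&\text{if }\lambda\geq\mu,\\
\beta\lambda+\bar B(\mu-\lambda)&\text{if }\lambda\leq\mu .
\end{cases}
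\end{equation}
Indeed, for $\lambda\geq\mu$ we maximize
$\mu(\xi/p+\eta/q)+(\lambda-\mu)\xi/p$, and both terms are largest at
$\xi/p=\bar A$, $\eta/q=\beta-\bar A$. The other case is symmetric.

Let $K_{\rho}(z)=z+(-\rho^{2},\rho^{2})\times(-\rho,\rho)^{d}$. For $f\geq0$
let $T_{\rho}f(z)$ be the average of $f$ over $K_{\rho}(z)$, and put
$$
Mf=\sup_{\rho>0}T_{\rho}f,\qquad
\hat P_{\alpha}f=\sum_{\rho}\rho^{\alpha}T_{\rho}f .
$$
Sums in $\rho$ always run over integer powers of $2$. The kernel of
$\hat P_{\alpha}$ is comparable to $(|\tau|^{1/2}+|y|)^{\alpha-d-2}$. Hence
$P_{\alpha}f\leq N\hat P_{\alpha}f$, and the end of Remark \ref{rem1} applies
to $\hat P_{\alpha}$ as well. By $\cM$ we denote the uncentered
Hardy--Littlewood maximal operator on $\bR$.

Besides the maximal theorems of Hardy--Littlewood and Doob, we use three
known facts. The first is \cite[Lemma 5.1]{Kr1}:
\begin{equation}\label{max}
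\|Mf\|_{p,q}\leq N\|f\|_{p,q}.
\end{equation}
The second is the Coifman--Rochberg theorem \cite{CR}: if $\cM h<\infty$
a.e.\ and $0<\gamma<1$, then for every bounded interval $J$
\begin{equation}\label{CR}
\frac1{|J|}\int_{J}(\cM h)^{\gamma}\,dt\leq
N(\gamma)\operatorname*{ess\,inf}_{J}(\cM h)^{\gamma}.
\end{equation}
The third is the Poincar\'e inequality \cite[Lemma 5.9]{Kr1}: if $C$ is a
translate of $C_{\rho}$, $u\in C_{0}^{\infty}=C_{0}^{\infty}(\bR^{d+1})$, and
$(Du)_{C}$ is the average of $Du$ over $C$, then
\begin{equation}\label{Poi}
\int_{C}|Du-(Du)_{C}|\,dz\leq N\rho\int_{C}(|\partial_{t}u|+|D^{2}u|)\,dz .
\end{equation}
We also need an elementary estimate. If $a_{1},a_{2}>0$ and $X,Y\geq0$, then
splitting the sum where its two bounds meet gives
\begin{equation}\label{sum}
\sum_{\rho}\min(\rho^{a_{1}}X,\rho^{-a_{2}}Y)\leq
NX^{a_{2}/(a_{1}+a_{2})}Y^{a_{1}/(a_{1}+a_{2})}.
\end{equation}

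\begin{lemma}\label{loc}
Let $f\geq0$, $\|f\|_{E_{p,q,\beta}}\leq1$, and $f^{0}=fI_{K_{2}(0)}$. Then
$T_{\rho}f\leq N\rho^{-\beta}$, $\|f^{0}\|_{p,q}\leq N$, and in $Q_{1}$
$$
\hat P_{\alpha}(f-f^{0})\leq N,\qquad
\hat P_{\alpha}f\leq N+\sum_{\rho\leq1}\rho^{\alpha}T_{\rho}f^{0}.
$$
\end{lemma}

\begin{proof}
The first two bounds follow from H\"older's inequality and the definition of
the norm. Since $\alpha<\beta$, the terms of $\hat P_{\alpha}f$ with $\rho>1$
have a bounded sum. If $\rho\leq1$ and $z\in Q_{1}$, then
$K_{\rho}(z)\subset K_{2}(0)$, so that $T_{\rho}(f-f^{0})(z)=0$.
\end{proof}

\begin{corollary}\label{LtoE}
Let $p_{0}\geq p$, $q_{0}\geq q$, and suppose that
\begin{equation}\label{BL}
\|bP_{\alpha}f\|_{p,q}\leq N\|b\|_{E_{p_{0},q_{0},\alpha}}\|f\|_{p,q}
\quad\text{for all } b,f\geq0 .
\end{equation}
Then \eqref{B} holds for every $\beta\in(\alpha,A+B]$. The same is true with
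$\hat P_{\alpha}$ in place of $P_{\alpha}$ in both inequalities.
\end{corollary}

To see this, apply \eqref{BL} to $f^{0}$. For $f-f^{0}$ use the lemma and the
bound $\|bI_{Q_{1}}\|_{p,q}\leq\|b\|_{E_{p_{0},q_{0},\alpha}}$.

The next lemma turns estimates of $\hat P_{1}$ into global and local
estimates of gradients.

\begin{lemma}\label{grad}
Let $u\in C_{0}^{\infty}$ and $R\in(0,\infty)$. Then
$|Du|\leq N\hat P_{1}|\partial_{t}u+\Delta u|$ in $\bR^{d+1}$, and
$|Du|\leq N\hat P_{1}U_{R}$ in $C_{R}$, where
$$
U_{R}=I_{C_{R}}\big(|\partial_{t}u|+|D^{2}u|+R^{-2}|u|\big).
$$
\end{lemma}

\begin{proof}
The first assertion holds because the gradient of the heat kernel is bounded
by $N(\tau^{1/2}+|y|)^{-d-1}$. In the second we may take $R=1$. For
$z=(t,x)\in C_{1}$ and $k\geq0$ let
$$
C^{k}=\{(t+4^{-k}(\tau-t),\,x+2^{-k}(y-x)):(\tau,y)\in C_{1}\}.
$$
These sets are translates of $C_{2^{-k}}$, they decrease from $C^{0}=C_{1}$
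to $\{z\}$, and $C^{k}\subset K_{2^{1-k}}(z)$. By \eqref{Poi},
$$
|(Du)_{C^{k+1}}-(Du)_{C^{k}}|\leq N2^{-k}T_{2^{1-k}}U_{1}(z).
$$
Summation gives $|Du(z)-(Du)_{C_{1}}|\leq N\hat P_{1}U_{1}(z)$. Now fix a
smooth $\zeta$ with unit integral and support in the interior of $C_{1}$.
Then
$$
(Du)_{C_{1}}=\int\zeta\,\big((Du)_{C_{1}}-Du\big)\,dz-\int uD\zeta\,dz .
$$
By \eqref{Poi} again, the magnitude of this vector is at most
$N\|U_{1}\|_{1,1}\leq NT_{2}U_{1}(z)$.
\end{proof}

\section{The exact range in the parabolic Adams theorem}\label{s3}

For $r,s\in[1,\infty]$ set
$$
\lambda=(1-p/r)_{+},\qquad\mu=(1-q/s)_{+}.
$$
We call $(r,s)$ \emph{admissible} if either $\Lambda(\lambda,\mu)<\alpha$, or
$\Lambda(\lambda,\mu)=\alpha$ and none of the following occurs:
\begin{itemize}
\item[(a)] $r=\infty$ and $\alpha=A$;
\item[(b)] $s=\infty$ and $\alpha=B$;
\item[(c)] $s=\infty$, $\alpha>B$, $\beta<A+B$, and $q>p$;
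\item[(d)] $s=\infty$, $\alpha>B$, $\beta=A+B$, and $q>r$.
\end{itemize}
For finite $r$ and $s$ admissibility just means that
$\Lambda(\lambda,\mu)\leq\alpha$.

\begin{theorem}\label{thA}
Assume \eqref{stand} and let $r,s\in[1,\infty]$. Then \eqref{A} holds with
some constant $N$ if and only if $(r,s)$ is admissible. In that case it also
holds with $\hat P_{\alpha}$ in place of $P_{\alpha}$.
\end{theorem}

\begin{proof}[Proof of sufficiency]
Replacing $(r,s)$ with $(r\vee p,s\vee q)$ preserves $\lambda$, $\mu$, and
admissibility, and strengthens the claim. So we assume that
$p/r=1-\lambda$ and $q/s=1-\mu$. By Remark \ref{rem1} and Lemma \ref{loc} it
is enough to show that $\|FI_{Q_{1}}\|_{r,s}\leq N$, where
$$
F=\sum_{\rho\leq1}\rho^{\alpha}T_{\rho}f,
$$
$f\geq0$ vanishes outside $K_{2}(0)$, and $\|f\|_{E_{p,q,\beta}}\leq1$.

Put $g(t)=\|f(t,\cdot)\|_{p}$ and $G=1+\cM g$. Then $\|g\|_{q}\leq N$, and
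hence the norm of $G^{1-\mu}$ in $L_{s}(0,1)$ is at most $N$. Let
$g_{\rho}(t)$ be the average of $g$ over $(t-\rho^{2},t+\rho^{2})$. By the
inequalities of Minkowski and H\"older,
\begin{equation}\label{T0}
\|T_{\rho}f(t,\cdot)\|_{p}\leq g_{\rho}(t),\qquad
T_{\rho}f(t,x)\leq N\rho^{-A}g_{\rho}(t).
\end{equation}
Also $T_{\rho}f\leq N\rho^{-\beta}$, and for $\rho\leq1$ this function
vanishes outside $K_{3}(0)$. Since $G\geq1$, it follows that for $\rho\leq1$
\begin{equation}\label{T1}
\|T_{\rho}f(t,\cdot)\|_{p}\leq N\min(G(t),\rho^{-\bar B}),\qquad
T_{\rho}f(t,x)\leq N\min(\rho^{-\bar A}G(t),\rho^{-\beta}).
\end{equation}
We write $\Lambda=\Lambda(\lambda,\mu)$ and use that
$\|h\|_{r}\leq\|h\|_{p}^{1-\lambda}\|h\|_{\infty}^{\lambda}$.

\emph{Case 1: $\Lambda<\alpha$.} By \eqref{T1}, the norm
$\|T_{\rho}f(t,\cdot)\|_{r}$ is at most
$$
NG^{1-\lambda}(\rho^{-\bar A}G)^{\lambda-\mu}\rho^{-\beta\mu}
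\ \text{ if }\lambda\geq\mu,\qquad
NG^{1-\mu}\rho^{-\bar B(\mu-\lambda)}\rho^{-\beta\lambda}
\ \text{ if }\lambda\leq\mu .
$$
By \eqref{Lam} both expressions equal $N\rho^{-\Lambda}G^{1-\mu}$. Summing a
geometric series, we get $\|F(t,\cdot)\|_{r}\leq NG^{1-\mu}(t)$, which
suffices.

In the remaining cases $\Lambda=\alpha$.

\emph{Case 2: $\mu\leq\lambda<1$.} Here $\lambda>0$, and the second bound in
\eqref{T1} gives
$$
T_{\rho}f\leq N(\rho^{-\bar A}G)^{1-\mu/\lambda}\rho^{-\beta\mu/\lambda}
=N\rho^{-\alpha/\lambda}G^{1-\mu/\lambda}.
$$
As in Hedberg's argument \cite{He}, we combine this with
$T_{\rho}f\leq Mf$. By \eqref{sum} we obtain
$F\leq N(Mf)^{1-\lambda}G^{\lambda-\mu}$. Hence
$$
\|F(t,\cdot)\|_{r}\leq N\big(\|Mf(t,\cdot)\|_{p}+G(t)\big)^{1-\mu},
$$
and we conclude by \eqref{max}.

\emph{Case 3: $\lambda=1$.} Since $\beta\mu+\bar A(1-\mu)=\alpha<\beta$, we
have $\mu<1$ and $\bar A=A<\beta$. As (a) does not occur, $\mu>0$. Thus
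$\alpha-A=\mu(\beta-A)>0$, and \eqref{T1} and \eqref{sum} yield
$$
F\leq N\sum_{\rho}\min(\rho^{\alpha-A}G,\rho^{\alpha-\beta})\leq NG^{1-\mu}.
$$

\emph{Case 4: $\lambda<\mu<1$.} Now
$\alpha-\beta\lambda=\bar B(\mu-\lambda)$, so that by \eqref{T1} and
\eqref{sum}
$$
\|F(t,\cdot)\|_{r}\leq N\sum_{\rho}
\min\big(\rho^{\bar B(\mu-\lambda)}G^{1-\lambda}(t),\,
\rho^{-\bar B(1-\mu)}\big)\leq NG^{1-\mu}(t).
$$

\emph{Case 5: $\lambda<\mu=1$.} As in Case 3, we have $\bar B=B<\beta$, and
$\lambda>0$ because (b) does not occur. Therefore $\alpha>B$,
$p<r<\infty$, and
\begin{equation}\label{rel}
(r-p)(\beta-\alpha)=p(\alpha-B).
\end{equation}
Fix $t$; we need to prove that $\|F(t,\cdot)\|_{r}\leq N$. For $j\geq0$ let
$c_{j}$ be the $L_{q}$-norm of $g$ over
$\{\tau:4^{-j-1}\leq|\tau-t|<4^{-j}\}$. We may assume that not all $c_{j}$
vanish. Set
$$
2\varepsilon=\min(2-B,\beta-\alpha),\qquad
a_{k}=\sum_{j\geq0}2^{-\varepsilon|k-j|}c_{j},\quad k\geq0 .
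$$
Then $\sum_{k}a_{k}^{q}\leq N$ by Young's inequality, and
$a_{k+1}\geq2^{-\varepsilon}a_{k}>0$. By H\"older's inequality,
$$
g_{2^{-k}}(t)\leq N4^{k}\sum_{j\geq k}2^{-j(2-B)}c_{j}\leq N2^{kB}a_{k}.
$$
Put $\phi_{k}=2^{-k\alpha}T_{2^{-k}}f(t,\cdot)$ and
$$
y_{k}=2^{k(\beta-\alpha)}\ \text{ if }\beta<A+B,\qquad
y_{k}=2^{k(\beta-\alpha)}a_{k}\ \text{ if }\beta=A+B .
$$
In both situations $y_{k+1}\geq2^{\varepsilon}y_{k}$, and \eqref{T0} and
\eqref{T1} show that
$$
\phi_{k}\leq Ny_{k},\qquad\|\phi_{k}\|_{p}\leq N2^{-k(\alpha-B)}a_{k}.
$$
Let $H=\sup_{k}y_{k}^{r/p-1}\phi_{k}$. Use $\phi_{k}\leq Ny_{k}$ when
$y_{k}\leq H^{p/r}$, and $\phi_{k}\leq Hy_{k}^{1-r/p}$ otherwise. Since
$y_{k}$ grows geometrically, this gives
$F(t,\cdot)=\sum_{k}\phi_{k}\leq NH^{p/r}$. Consequently,
$$
\|F(t,\cdot)\|_{r}^{r}\leq N\|H\|_{p}^{p}\leq
N\sum_{k}y_{k}^{r-p}\|\phi_{k}\|_{p}^{p}.
$$
By \eqref{rel} the last sum is at most $N\sum_{k}a_{k}^{p}$ if $\beta<A+B$,
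and at most $N\sum_{k}a_{k}^{r}$ if $\beta=A+B$. Since (c) and (d) do not
occur, we have $q\leq p$ in the first situation and $q\leq r$ in the second.
Hence the sum is bounded.
\end{proof}

Together with Lemma \ref{grad} this gives the following extension of
Corollary 5.7 and Theorem 5.11 of \cite{Kr1}.

\begin{corollary}\label{corA}
Let $\alpha=1$ and let $(r,s)$ be admissible. Then for all
$u\in C_{0}^{\infty}$ and $R\in(0,\infty)$
$$
\|Du\|_{E_{r,s,\beta-1}}\leq N\|\partial_{t}u+\Delta u\|_{E_{p,q,\beta}},
$$
$$
\|I_{C_{R}}Du\|_{E_{r,s,\beta-1}}\leq
N\|I_{C_{R}}(|\partial_{t}u|+|D^{2}u|)\|_{E_{p,q,\beta}}
+NR^{-2}\|I_{C_{R}}u\|_{E_{p,q,\beta}}.
$$
\end{corollary}

\begin{remark}\label{remA}
Condition \eqref{prop} means that $\lambda=\mu=\alpha/\beta$. With H\"older's
inequality it covers the square $\lambda\vee\mu\leq\alpha/\beta$. By
\eqref{Lam}, this square is the whole range if and only if
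$\beta\leq A\wedge B$. For $\alpha=1$ that never happens when $q\geq2$ or
$p\geq d$. For example, let $d=3$, $p=q=\beta=2$, and $\alpha=1$. Then
\cite{Kr1} gives $r,s\leq4$, while the pairs $(6,2)$, $(3,6)$, and $(2,s)$
with any $s<\infty$ are also admissible.

If $\beta=A+B$, the given space is $L_{p,q}$ and the estimates belong to the
classical theory of mixed-norm spaces \cite{BP,BIN}; the restriction
$q\leq r$ is familiar from traces and embeddings of Besov spaces. For
$\beta<A+B$ the estimates outside the above square and the description of the
range are, as far as we know, new. Note that at $s=\infty$ the restriction
$q\leq r$ becomes $q\leq p$ as soon as $\beta<A+B$.
\end{remark}

\section{The exact range in the parabolic Chiarenza--Frasca theorem}
\label{s4}

\begin{theorem}\label{thB}
Assume \eqref{stand}, and let $p_{0},q_{0}\in[1,\infty]$ satisfy
$\kappa(p_{0},q_{0})\geq\alpha$. Then \eqref{B} holds with some constant $N$
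if and only if $p_{0}\geq p$, $q_{0}\geq q$, and at least one of the
following is true:
\begin{itemize}
\item[(i)] $p_{0}>p$ and $q_{0}>p\vee q$;
\item[(ii)] $p_{0}=p>d/\alpha$ and $q_{0}>p\vee q$;
\item[(iii)] $p_{0}>p$ and $q_{0}=p>2/\alpha$;
\item[(iv)] the pair $(r,s)$ defined by $1/r=1/p-1/p_{0}$ and
$1/s=1/q-1/q_{0}$ is admissible.
\end{itemize}
In that case \eqref{B} also holds with $\hat P_{\alpha}$ in place of
$P_{\alpha}$.
\end{theorem}

The assumption $\kappa(p_{0},q_{0})\geq\alpha$ only says that
$E_{p_{0},q_{0},\alpha}$ is not trivial. In (iv) we have $\lambda=p/p_{0}$
and $\mu=q/q_{0}$. The choice $\beta=A+B$ gives the result for $L_{p,q}$.

We derive cases (i)--(iii) from one inequality with a weight depending on
$t$. A \emph{dyadic box} of size $\ell_{Q}=2^{k}$ is a set
$Q=Q_{2^{k}}(4^{k}i,2^{k}j)$ with $k,i\in\bZ$ and $j\in\bZ^{d}$. Two such
boxes are either nested or disjoint. We start with a standard form of
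Carleson's lemma.

\begin{lemma}\label{Carl}
Let $\pi$ be a locally finite measure and $\cF$ a family of dyadic boxes such
that $\sum_{Q\in\cF,\,Q\subset\hat Q}\pi(Q)\leq L\pi(\hat Q)$ for all
$\hat Q\in\cF$. Then for $g\geq0$
$$
\sum_{Q\in\cF}\pi(Q)\inf_{Q}g\leq L\int g\,d\pi .
$$
\end{lemma}

\begin{proof}
We may assume that $\cF$ is finite. For $\tau>0$ consider the boxes
$Q\in\cF$ with $\inf_{Q}g>\tau$. The maximal ones are disjoint and lie in
$\{g>\tau\}$. So the sum of $\pi(Q)$ over all these boxes is at most
$L\pi(g>\tau)$. Now integrate in $\tau$.
\end{proof}

Set $\bar p=p_{0}/p$ and $\bar q=q_{0}/p$. In the next proof the boxes are
sorted by the ratio of two measures, a device borrowed from the theory of
weights (see, for instance, \cite{LPR}).

\begin{lemma}\label{weight}
Let one of {\rm(i)--(iii)} hold. Take $a\in(\bar q',\infty]$ in cases
{\rm(i)} and {\rm(ii)}, and $a=\infty$ in case {\rm(iii)}. Let $w=w(t)$ be
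locally summable and positive a.e., and suppose that, for a constant
$N_{0}\geq1$ and all bounded intervals $J$,
\begin{equation}\label{RH}
|J|^{-1/a}\|wI_{J}\|_{a}\leq N_{0}|J|^{-1}\|wI_{J}\|_{1}.
\end{equation}
Then for all $b,f\geq0$
\begin{equation}\label{W}
\int(b\hat P_{\alpha}f)^{p}w\,dz\leq
N\|b\|_{E_{p_{0},q_{0},\alpha}}^{p}\int(Mf)^{p}w\,dz,
\end{equation}
where $N$ depends on $w$ only through $a$ and $N_{0}$.
\end{lemma}

\begin{proof}
Assume that $\|b\|_{E_{p_{0},q_{0},\alpha}}=1$. Introduce the measures
$d\omega=w\,dz$ and $d\nu=b^{p}w\,dz$, and for dyadic boxes put
$$
\theta_{Q}=\ell_{Q}^{\alpha p}\,\nu(Q)/\omega(Q).
$$
By H\"older's inequality and \eqref{RH},
$$
\nu(Q)\leq\|b^{p}I_{Q}\|_{\bar p,\bar q}\,\|wI_{Q}\|_{\bar p',\bar q'}
\leq N_{0}\ell_{Q}^{-\alpha p}\omega(Q).
$$
Hence every box with $\nu(Q)>0$ belongs to exactly one of the families
$$
\cD_{j}=\{Q:\ 2^{-j-1}N_{0}<\theta_{Q}\leq2^{-j}N_{0}\},\qquad j=0,1,\dots
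$$
We claim that for every $\hat Q\in\cD_{j}$
\begin{equation}\label{pack}
\sum_{Q\in\cD_{j},\,Q\subset\hat Q}\omega(Q)\leq N\omega(\hat Q),\qquad
\sum_{Q\in\cD_{j},\,Q\subset\hat Q}\nu(Q)\leq N(1+j)\nu(\hat Q).
\end{equation}

To prove this we may assume that $\hat Q=Q_{1}$ and $\omega(Q_{1})=1$. This
is achieved by a translation and a dilation, in which $b$ is multiplied by
$\ell_{\hat Q}^{\alpha}$ and $w$ by a constant; the norm of $b$ and the
numbers $\theta_{Q}$ are preserved. Then
$\nu(Q_{1})=\theta_{Q_{1}}>2^{-j-1}$.

For $k\geq0$ let $S_{k}$ be the union of the boxes $Q\in\cD_{j}$ of size
$2^{-k}$ lying in $Q_{1}$. For each of them $\theta_{Q}\geq\nu(Q_{1})/2$,
that is, $\omega(Q)\leq2^{1-k\alpha p}\nu(Q)/\nu(Q_{1})$. Therefore
\begin{equation}\label{omS}
\omega(S_{k})\leq2^{1-k\alpha p},
\end{equation}
which proves the first inequality in \eqref{pack}.

Next, let $v(t)\leq1$ be the Lebesgue measure of $\{x:(t,x)\in S_{k}\}$, and
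let $\psi(t)=\|I_{S_{k}}(t,\cdot)\|_{\bar p'}$. Thus $\psi=v^{1/\bar p'}$ if
$\bar p>1$, and $\psi=I_{v>0}$ if $\bar p=1$. H\"older's inequality gives
\begin{equation}\label{nuS}
\nu(S_{k})\leq\|\psi w\|_{\bar q'} .
\end{equation}

In cases (i) and (ii) we have $1\leq\bar q'<a$ and
$\|\psi w\|_{a}\leq N_{0}$. By interpolation between $L_{1}$ and $L_{a}$,
$\nu(S_{k})\leq N\|\psi w\|_{1}^{\vartheta}$ with some
$\vartheta=\vartheta(\bar q,a)>0$. In case (i) Jensen's inequality yields
$\|\psi w\|_{1}\leq\omega(S_{k})^{1/\bar p'}$, and we apply \eqref{omS}. In
case (ii) we note that $v\geq2^{-kd}$ wherever $v>0$, so that
$$
\|\psi w\|_{1}\leq2^{kd}\omega(S_{k})\leq2^{1-k(\alpha p-d)},
\qquad\text{where }\alpha p>d .
$$

In case (iii), condition \eqref{RH} with $a=\infty$ shows that each of the
boxes $Q$ forming $S_{k}$ satisfies
$$
2^{-j-1}N_{0}<\theta_{Q}\leq N_{0}2^{-k\alpha p}|Q|^{-1}\int_{Q}b^{p}\,dz .
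$$
As $\int_{Q_{1}}b^{p}\,dz\leq1$, it follows that
$|S_{k}|\leq2^{j+1-k\alpha p}$. The function $v$ is constant on the intervals
$4^{-k}[i,i+1)$. Hence
$$
v\leq4^{k}|S_{k}|\leq2^{j+1-k(\alpha p-2)},\qquad\text{where }\alpha p>2,
$$
while \eqref{nuS} gives $\nu(S_{k})\leq N_{0}\sup v^{1/\bar p'}$ with
$\bar p'<\infty$.

Thus in all three cases $\nu(S_{k})\leq N2^{j-\varepsilon k}$, with
$\varepsilon>0$ depending only on $d$ and the exponents. Consequently,
$$
\sum_{k\geq0}\nu(S_{k})\leq\nu(Q_{1})\sum_{k\geq0}
\min(1,N2^{2j-\varepsilon k})\leq N(1+j)\nu(Q_{1}),
$$
and \eqref{pack} is established.

Put $m_{Q}=\inf_{Q}Mf$. If $z,z'\in Q$, then
$K_{\ell_{Q}}(z)\subset K_{2\ell_{Q}}(z')$. Hence
$T_{\ell_{Q}}f\leq Nm_{Q}$ in $Q$, and
$\hat P_{\alpha}f\leq N\sum_{Q}\ell_{Q}^{\alpha}m_{Q}I_{Q}$. Take $h\geq0$
with unit norm in $L_{p'}(\nu)$, and let $h^{*}$ be its dyadic maximal
function with respect to $\nu$. By Doob's inequality
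$\|h^{*}\|_{L_{p'}(\nu)}\leq p$. Now H\"older's inequality, \eqref{pack}, and
Lemma \ref{Carl} give
\begin{align*}
\sum_{Q\in\cD_{j}}\ell_{Q}^{\alpha}m_{Q}\int_{Q}h\,d\nu
&\leq\Big(\sum_{Q\in\cD_{j}}\theta_{Q}\,\omega(Q)\,m_{Q}^{p}\Big)^{1/p}
\Big(\sum_{Q\in\cD_{j}}\nu(Q)\inf_{Q}(h^{*})^{p'}\Big)^{1/p'}\\
&\leq N2^{-j/p}(1+j)^{1/p'}\|Mf\|_{L_{p}(\omega)} .
\end{align*}
We sum over $j$ and take the supremum over $h$ to obtain \eqref{W}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thB}]
In case (iv) we combine Theorem \ref{thA} with H\"older's inequality
\begin{equation}\label{Hol}
\|bF\|_{E_{p,q,\beta}}\leq
\|b\|_{E_{p_{0},q_{0},\alpha}}\|F\|_{E_{r,s,\beta-\alpha}} .
\end{equation}
In cases (i)--(iii) let $\|b\|_{E_{p_{0},q_{0},\alpha}}=1$,
$0<\|f\|_{p,q}<\infty$, and
$$
F(t)=\|(b\hat P_{\alpha}f)(t,\cdot)\|_{p},\qquad G(t)=\|Mf(t,\cdot)\|_{p}.
$$
By Corollary \ref{LtoE} and \eqref{max} it is enough to prove that
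$\|F\|_{q}\leq N\|G\|_{q}$. We choose $w$ in Lemma \ref{weight} as is done in
the theory of extrapolation \cite{GR}. If $q=p$, take $w=1$.

If $q<p$, take $w=H^{q-p}$, where $H=\cM G$. By \eqref{CR} and Jensen's
inequality,
$$
\operatorname*{ess\,sup}_{J}w\leq
N\Big(\frac1{|J|}\int_{J}H^{1/2}\,dt\Big)^{2(q-p)}
\leq\frac N{|J|}\int_{J}w\,dt .
$$
So \eqref{RH} holds with $a=\infty$. Since $G^{p}w\leq H^{q}$ a.e.,
H\"older's inequality and \eqref{W} yield
$$
\int F^{q}\,dt\leq\Big(\int F^{p}w\,dt\Big)^{q/p}
\Big(\int H^{q}\,dt\Big)^{1-q/p}\leq N\|H\|_{q}^{q}\leq N\|G\|_{q}^{q}.
$$

If $q>p$, then $q_{0}\geq q>p$, so we are in case (i) or (ii), and
$\bar q>q/p$. Fix $a$ and $c$ with $\bar q'<a<c<(q/p)'$. For $h\geq0$ with
$\|h\|_{(q/p)'}=1$ take $w=(\cM h^{c})^{1/c}$. Then $h\leq w$ a.e.,
$\|w\|_{(q/p)'}\leq N$, and \eqref{RH} follows from \eqref{CR} with
$\gamma=a/c$. Therefore
$$
\int F^{p}h\,dt\leq N\int G^{p}w\,dt\leq N\|G\|_{q}^{p},
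$$
and we take the supremum over $h$.
\end{proof}

By Lemma \ref{grad} we obtain estimates of the drift term.

\begin{corollary}\label{corB}
Let $\alpha=1$ and let $p_{0},q_{0}$ satisfy the conditions of Theorem
\ref{thB}. Then for all $b=(b^{i})$, $u\in C_{0}^{\infty}$, and
$R\in(0,\infty)$
$$
\|b^{i}D_{i}u\|_{E_{p,q,\beta}}\leq
N\|b\|_{E_{p_{0},q_{0},1}}\|\partial_{t}u+\Delta u\|_{E_{p,q,\beta}},
$$
$$
\|I_{C_{R}}b^{i}D_{i}u\|_{E_{p,q,\beta}}\leq
N\|I_{C_{R}}b\|_{E_{p_{0},q_{0},1}}\|U_{R}\|_{E_{p,q,\beta}}.
$$
\end{corollary}

\begin{remark}\label{remB}
We regard the sufficiency of (i) as essentially known, in view of
\cite{Kr4,NOSS,SST}. The exponents $p_{0}=\beta p$, $q_{0}=\beta q$ of
\cite{Kr1} form one point of (iv), and for $\beta=A+B$ case (iv) is the
classical one with $b\in L_{p_{0},q_{0}}$. Apart from these cases and their
consequences by H\"older's inequality, we have not seen (ii)--(iv) in the
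literature. The same goes for the necessity part with mixed norms.

To compare with Theorem 4.1 of \cite{Kr1}, take $\alpha=1$, $q=p<d+2$, and
$\beta=(d+2)/p$, so that the estimate is in $L_{p}$. That theorem requires
$b\in E_{p+\varepsilon,p+\varepsilon,1}$ for some $\varepsilon>0$. By (iii),
the weaker condition $b\in E_{p+\varepsilon,p,1}$ is enough if $p>2$. By
(ii), the condition $b\in E_{p,p+\varepsilon,1}$ is enough if $p>d$.
\end{remark}

\section{Necessity of the conditions}\label{s5}

We use three constructions. The first one places small copies of a function
on a lattice. Given $(\xi,\eta)\in[0,d]\times[0,2]$ and $\delta\in(0,1)$, put
$m=\lfloor\delta^{\eta-2}\rfloor$ and $n=\lfloor\delta^{\xi/d-1}\rfloor$. For
bounded $\phi$ vanishing outside $Q_{1}$ define
$$
\phi^{\delta}(t,x)=\sum_{i=0}^{m-1}\ \sum_{j\in\{0,\dots,n-1\}^{d}}
\phi\Big(\frac{t-i/m}{\delta^{2}},\frac{x-j/n}{\delta}\Big).
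$$
The summands live in disjoint boxes inside $Q_{1}$.

\begin{lemma}\label{lat}
Let $r,s\in[1,\infty]$ and $0<\gamma\leq\kappa(r,s)$. Then
$$
N^{-1}\delta^{\xi/r+\eta/s}\|\phi\|_{r,s}\leq\|\phi^{\delta}\|_{r,s}
\leq\delta^{\xi/r+\eta/s}\|\phi\|_{r,s},
$$
$$
\|\phi^{\delta}\|_{E_{r,s,\gamma}}\leq
N\delta^{\gamma}\|\phi\|_{E_{r,s,\gamma}}
+N\delta^{\xi/r+\eta/s}\|\phi\|_{r,s}.
$$
\end{lemma}

\begin{proof}
The first assertion holds because
$\|\phi^{\delta}\|_{r,s}=(n\delta)^{d/r}(m\delta^{2})^{1/s}\|\phi\|_{r,s}$.
For the second, write $\kappa=\kappa(r,s)$ and consider
$\rho^{\gamma-\kappa}\|\phi^{\delta}I_{Q_{\rho}(z)}\|_{r,s}$ with
$\rho\leq1$. If $\rho\leq\delta$, the box meets at most $N$ copies, and by
scaling each contributes at most
$\delta^{\gamma}\|\phi\|_{E_{r,s,\gamma}}$. If $\delta\leq\rho\leq1$,
counting the copies gives the bound
$$
N\rho^{\gamma-\kappa}\delta^{\kappa}(1\vee n\rho)^{d/r}
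(1\vee m\rho^{2})^{1/s}\|\phi\|_{r,s}.
$$
Its logarithm is convex in $\ln\rho$, so it is largest at $\rho=\delta$ or at
$\rho=1$. Its values there are
$N\delta^{\gamma}\|\phi\|_{r,s}\leq
N\delta^{\gamma}\|\phi\|_{E_{r,s,\gamma}}$ and $N\|\phi^{\delta}\|_{r,s}$.
\end{proof}

\begin{corollary}\label{triv}
Let $\kappa(p_{0},q_{0})\geq\alpha$. Then each of \eqref{B} and \eqref{BL}
implies that $p_{0}\geq p$ and $q_{0}\geq q$. For \eqref{BL} this is true
without the assumption $\alpha<A+B$.
\end{corollary}

Indeed, let $f$ be the indicator of $Q_{1}(2,0)$, so that
$P_{\alpha}f\geq1/N$ in $Q_{1}$. Take $b=\phi^{\delta}$ with $\xi=\eta=0$.
Letting $\delta\downarrow0$, we get
$\|\phi\|_{p,q}\leq N\|\phi\|_{p_{0},q_{0}}$. Now apply this to the
indicators of $[0,1)\times[0,\varepsilon)^{d}$ and
$[0,\varepsilon)\times[0,1)^{d}$ with small $\varepsilon$.

The next lemma explains why $q_{0}$ has to be compared with $p$.

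\begin{lemma}\label{trans}
Let $p_{0}\geq p$, $q_{0}\geq q$, and $\Lambda(p/p_{0},q/q_{0})>\alpha$.
Suppose that \eqref{B} holds. Then $\kappa(p_{0},q_{0})>\alpha$, estimate
\eqref{BL} holds, and
\begin{equation}\label{Bpp}
\|bP_{\alpha}f\|_{p,p}\leq N\|b\|_{E_{p_{0},q_{0},\alpha}}\|f\|_{p,p}
\quad\text{for all } b,f\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
There is $(\xi,\eta)\in\Pi$ with $\xi/p_{0}+\eta/q_{0}>\alpha$. In
particular, $\kappa(p_{0},q_{0})>\alpha$. After multiplying $(\xi,\eta)$ by a
number slightly less than one, we also have $\gamma:=\xi/p+\eta/q<\beta$.

By translations, dilations, and monotone convergence, it is enough to prove
each of \eqref{BL} and \eqref{Bpp} for bounded $b$ and $f$ vanishing outside
$Q_{1}$. Since the kernel of $P_{\alpha}$ is nonnegative and homogeneous,
$b^{\delta}P_{\alpha}f^{\delta}\geq\delta^{\alpha}(bP_{\alpha}f)^{\delta}$.
We apply \eqref{B} to $b^{\delta},f^{\delta}$ and use Lemma \ref{lat} to find
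that
$$
\delta^{\alpha+\gamma}\|bP_{\alpha}f\|_{p,q}\leq
N\delta^{\alpha}\|b\|_{E_{p_{0},q_{0},\alpha}}
\big(\delta^{\beta}\|f\|_{E_{p,q,\beta}}+\delta^{\gamma}\|f\|_{p,q}\big).
$$
Dividing by $\delta^{\alpha+\gamma}$ and letting $\delta\downarrow0$ proves
\eqref{BL}.

Next, let $e_{1}$ be the first basis vector of $\bR^{d}$. For bounded $\phi$
vanishing outside $Q_{1}$, an integer $k\geq1$, and $L\geq2$ put
$$
\phi_{[k]}(t,x)=\sum_{i=0}^{2k-1}\phi(t-i/k,\,x-iLe_{1}).
$$
A box of size at most $L-1$ meets at most one of these copies. Choose
$L=L(k)$ so that $2k(L-1)^{\alpha-\kappa(p_{0},q_{0})}\leq1$. Then, using the
triangle inequality for larger boxes, we get
$\|b_{[k]}\|_{E_{p_{0},q_{0},\alpha}}\leq\|b\|_{E_{p_{0},q_{0},\alpha}}$.
Also $b_{[k]}P_{\alpha}f_{[k]}\geq(bP_{\alpha}f)_{[k]}$. Hence by \eqref{BL}
\begin{equation}\label{stack}
\|(bP_{\alpha}f)_{[k]}\|_{p,q}\leq
N\|b\|_{E_{p_{0},q_{0},\alpha}}\|f_{[k]}\|_{p,q}.
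\end{equation}
With $g(t)=\|\phi(t,\cdot)\|_{p}^{p}$ we have, as $k\to\infty$,
$$
\frac1k\|\phi_{[k]}(t,\cdot)\|_{p}^{p}=\frac1k\sum_{i=0}^{2k-1}g(t-i/k)
\to\int_{0}^{2}g(t-\tau)\,d\tau
$$
in $L_{1}(\bR)$, by the continuity of translations. These functions are
uniformly bounded and vanish outside $[0,3]$. The limit is at most
$\|\phi\|_{p,p}^{p}$, with equality on $[1,2]$. Therefore
$$
\|\phi\|_{p,p}\leq\lim_{k\to\infty}k^{-1/p}\|\phi_{[k]}\|_{p,q}
\leq3^{1/q}\|\phi\|_{p,p},
$$
and \eqref{Bpp} follows from \eqref{stack}.
\end{proof}

The second construction uses Cantor sets, as is customary in counterexamples
for Morrey spaces (cf.\ \cite{SST}).

\begin{lemma}\label{Cantor}
Let $(\xi,\eta)\in[0,d]\times[0,2]$ and $\xi/p+\eta/q=\alpha$. Then for each
integer $n\geq1$ there are a set $G_{n}\subset Q_{1}$ and a function
$f_{n}\geq0$ such that
$$
\|f_{n}\|_{E_{p,q,\beta}}\leq Nn^{1/(p\wedge q)},\qquad
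P_{\alpha}f_{n}\geq n/N\quad\text{in }G_{n},
$$
and, for all $r,s\in[1,\infty]$ and $\gamma=\xi/r+\eta/s$,
\begin{equation}\label{G}
\|I_{G_{n}}\|_{r,s}\geq2^{-n\gamma},\qquad
\|I_{G_{n}}\|_{E_{r,s,\gamma}}\leq N2^{-n\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$ let $Z_{k}(\theta)$ be the set of numbers in $[0,1)$
whose $i$th binary digit is zero for every $i\leq k$ such that
$\lfloor i\theta\rfloor>\lfloor(i-1)\theta\rfloor$. Its measure is
$2^{-\lfloor k\theta\rfloor}$. Its relative measure in a dyadic interval of
length $2^{-j}$, $0\leq j\leq k$, is at most
$2^{\lfloor j\theta\rfloor-\lfloor k\theta\rfloor}$. It follows that
$|Z_{k}(\theta)\cap J|\leq N2^{-k\theta}|J|^{1-\theta}$ for all bounded
intervals $J$. Hence the sets
$$
G_{k}=Z_{2k}(\eta/2)\times\big(Z_{k}(\xi/d)\big)^{d}
$$
satisfy \eqref{G}. They decrease, and $G_{k}$ is a union of dyadic boxes of
size $2^{-k}$. Set
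$$
g_{k}(t,x)=2^{k\alpha}I_{G_{k}}(t-2\cdot4^{-k},x),\qquad
f_{n}=\max_{1\leq k\leq n}g_{k}.
$$
By \eqref{G} we have $\|g_{k}\|_{E_{p,q,\alpha}}\leq N$. As $g_{k}$ vanishes
outside $Q_{2}$, Remark \ref{rem1} gives $\|g_{k}\|_{E_{p,q,\beta}}\leq N$.
With $c=p\wedge q$ we have $f_{n}^{c}\leq\sum_{k\leq n}g_{k}^{c}$, and the
triangle inequality in $L_{p/c,q/c}$ yields the bound on the norm of $f_{n}$.

Let $z\in G_{n}$ and $k\leq n$. The dyadic box $Q\ni z$ of size $2^{-k}$ lies
in $G_{k}$. So $f_{n}\geq2^{k\alpha}$ in $Q+(2\cdot4^{-k},0)$. The points of
this shifted box have the form $z+(\tau,y)$ with
$4^{-k}<\tau<3\cdot4^{-k}$ and $|y|\leq\sqrt d\,2^{-k}$. Therefore the
shifted boxes are disjoint for different $k$, and each contributes at least
$1/N$ to $P_{\alpha}f_{n}(z)$.
\end{proof}

\begin{corollary}\label{ends}
Suppose that \eqref{B} holds. Then $(p_{0},q_{0})\neq(p,q)$. If $p_{0}=p$,
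then $A<\alpha$. If $q_{0}=q$, then $B<\alpha$.
\end{corollary}

Indeed, otherwise there is $(\xi,\eta)\in[0,d]\times[0,2]$ with
$$
\xi/p+\eta/q=\alpha=\xi/p_{0}+\eta/q_{0}.
$$
In the first case any solution of the left equation will do, in the second
take $(\alpha p,0)$, and in the third $(0,\alpha q)$. Then \eqref{B} with
$b=2^{n\alpha}I_{G_{n}}$ and $f=f_{n}$ gives $n\leq Nn^{1/(p\wedge q)}$,
which is false for large $n$.

The third construction concentrates near one moment of time.

\begin{lemma}\label{trace}
Let $B<\alpha$, $q_{0}=q$, and $p_{0}=p(\beta-B)/(\alpha-B)$, and suppose
that \eqref{B} holds. If $\beta<A+B$, then $q\leq p$. If $\beta=A+B$, then
$1/p-1/p_{0}\leq1/q$.
\end{lemma}

\begin{proof}
Put $\xi=p(\beta-B)=p_{0}(\alpha-B)\in(0,d]$. Then $\xi=d$ if and only if
$\beta=A+B$, and
\begin{equation}\label{ind}
\beta-\kappa(p,q)=(\xi-d)/p,\qquad\alpha-\kappa(p_{0},q)=(\xi-d)/p_{0}.
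\end{equation}
Fix an integer $n\geq1$. Let $a=n^{-p/q}$ if $\xi<d$, and $a=1$ if $\xi=d$.
Choose an integer $k_{0}\geq0$ with $a2^{k_{0}(d-\xi)}\geq1$, and let $k$ run
over $k_{0}+1,\dots,k_{0}+n$. Define
$$
m_{k}=\lfloor(a2^{k(d-\xi)})^{1/d}\rfloor,\qquad
X_{k}=\bigcup_{j\in\{0,\dots,m_{k}-1\}^{d}}\big(j/m_{k}+[0,2^{-k})^{d}\big).
$$
Since $1\leq m_{k}\leq2^{k}$, these cubes are disjoint and lie in
$[0,1)^{d}$, and $2^{k\xi}|X_{k}|\geq2^{-d}a$. For a cube $\Gamma$ of side
$\rho\leq1$, the measure of $X_{k}\cap\Gamma$ is at most $\rho^{d}$ and at
most $N(1+m_{k}\rho)^{d}2^{-kd}$. Hence
\begin{equation}\label{X}
\rho^{\xi-d}2^{k\xi}|X_{k}\cap\Gamma|\leq N(a+\varepsilon_{k}),\qquad
\varepsilon_{k}=\min\big((2^{k}\rho)^{\xi},(2^{k}\rho)^{\xi-d}\big).
\end{equation}
If $\xi<d$, then $\sum_{k}\varepsilon_{k}^{c}\leq N(c)$ for every $c>0$,
uniformly in $\rho$. If $\xi=d$, then $\varepsilon_{k}\leq a$.

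Let $J_{k}=[2\cdot4^{-k},3\cdot4^{-k})$, $t_{0}=4^{-k_{0}-n}$, and
$$
f=\sum_{k}2^{k\beta}I_{J_{k}}(t)I_{X_{k}}(x),\qquad
b=t_{0}^{-1/q}I_{[0,t_{0})}(t)\max_{k}2^{k\xi/p_{0}}I_{X_{k}}(x).
$$
Both functions vanish outside $Q_{1}$. The intervals $J_{k}$ are disjoint and
$2^{k\beta}|J_{k}|^{1/q}=2^{k\xi/p}$. So \eqref{ind} and \eqref{X} give
$$
\|f\|_{E_{p,q,\beta}}^{q}\leq
N\sup_{\rho\leq1}\sum_{k}(a+\varepsilon_{k})^{q/p}\leq N(1+na^{q/p}),
$$
$$
\|b\|_{E_{p_{0},q,\alpha}}^{p_{0}}\leq
N\sup_{\rho\leq1}\sum_{k}(a+\varepsilon_{k})\leq N(1+na).
$$
As in the proof of Lemma \ref{Cantor},
$P_{\alpha}f\geq2^{k(\beta-\alpha)}/N$ in $[0,t_{0})\times X_{k}$. Since
$\xi/p_{0}+\beta-\alpha=\xi/p$ and the numbers $2^{k\xi}$ grow geometrically,
$$
\|bP_{\alpha}f\|_{p,q}^{p}\geq\frac1N\int\max_{k}2^{k\xi}I_{X_{k}}\,dx
\geq\frac1N\sum_{k}2^{k\xi}|X_{k}|\geq\frac{na}N .
$$
Thus \eqref{B} implies that for all $n$
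$$
(na)^{1/p}\leq N(1+na)^{1/p_{0}}(1+na^{q/p})^{1/q}.
$$
If $\xi<d$, the last factor is constant. As $p_{0}>p$, the numbers
$na=n^{1-p/q}$ must then be bounded, so $q\leq p$. If $\xi=d$, we get
$1/p\leq1/p_{0}+1/q$.
\end{proof}

Observe that, for $B<\alpha$, formula \eqref{Lam} gives
$\Lambda(\lambda,1)=B+(\beta-B)\lambda$. So the condition on $p_{0}$ in Lemma
\ref{trace} means exactly that $\Lambda(p/p_{0},1)=\alpha$.

\begin{proof}[Proof of necessity in Theorem \ref{thA}]
Suppose that \eqref{A} holds. Take $(\xi,\eta)\in\Pi$, $\phi=I_{Q_{1}}$, and
$f=\phi^{\delta}$. Then
$P_{\alpha}f\geq\delta^{\alpha}(\phi P_{\alpha}\phi)^{\delta}$, and Lemma
\ref{lat} gives
$\delta^{\alpha+\xi/r+\eta/s}\leq N\delta^{\xi/p+\eta/q}$ for all
$\delta\in(0,1)$. Therefore
\begin{equation}\label{nec}
\xi(1/p-1/r)+\eta(1/q-1/s)\leq\alpha .
\end{equation}
Since $\Pi$ contains $(\xi,0)$ and $(0,\eta)$ along with $(\xi,\eta)$, it
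follows that $\Lambda(\lambda,\mu)\leq\alpha$.

Let $\Lambda(\lambda,\mu)=\alpha$. In case (a) use Lemma \ref{Cantor} with
$(\xi,\eta)=(d,0)$, and in case (b) with $(\xi,\eta)=(0,2)$. Then $\gamma=0$
in \eqref{G}, and \eqref{A} gives the false inequality
$n\leq Nn^{1/(p\wedge q)}$. Finally, if $s=\infty$ and $\alpha>B$, then
$\lambda\in(0,1)$, and \eqref{A} and \eqref{Hol} imply \eqref{B} with
$p_{0}=p/\lambda$, $q_{0}=q$. Now Lemma \ref{trace} excludes (c) and (d).
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thB}]
Suppose that \eqref{B} holds. By Corollary \ref{triv}, $p_{0}\geq p$ and
$q_{0}\geq q$. Put $\lambda=p/p_{0}$, $\mu=q/q_{0}$, and
$\Lambda=\Lambda(\lambda,\mu)$. If $\Lambda<\alpha$, then (iv) holds. If
$\Lambda=\alpha$, then (iv) holds again, because Corollary \ref{ends}
excludes (a) and (b), and Lemma \ref{trace} excludes (c) and (d).

Let $\Lambda>\alpha$. By Lemma \ref{trans} we have \eqref{BL} and
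\eqref{Bpp}. Corollary \ref{triv}, applied to \eqref{Bpp}, shows that
$q_{0}\geq p$. Hence $\kappa(p,p)\geq\kappa(p_{0},q_{0})>\alpha$. This means
that \eqref{Bpp} is an instance of \eqref{B}, with $(p,p,\kappa(p,p))$ in
place of $(p,q,\beta)$, for which \eqref{stand} is satisfied. If $q_{0}=p$,
Corollary \ref{ends} applied to this instance gives $p_{0}>p$ and
$2/p<\alpha$, which is (iii).

If $q_{0}>p\vee q$, then either $p_{0}>p$, or $p_{0}=p$ and $A<\alpha$ by
Corollary \ref{ends}. So (i) or (ii) holds.

The only case left is $q_{0}=q>p$, and we show that it is impossible.
Corollary \ref{ends} gives $B<\alpha$ and $\lambda<1$. Since
$\Lambda=B+(\beta-B)\lambda>\alpha$, we have $\lambda>0$ and
$$
\beta_{1}:=B+(\alpha-B)/\lambda\in(\alpha,\beta).
$$
By \eqref{BL} and Corollary \ref{LtoE}, estimate \eqref{B} holds with
$\beta_{1}$ in place of $\beta$. Here $\beta_{1}<A+B$ and
$p_{0}=p(\beta_{1}-B)/(\alpha-B)$. Lemma \ref{trace} then yields $q\leq p$, a
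contradiction.
\end{proof}

\begin{remark}
Away from the borderline cases, Corollaries \ref{corA} and \ref{corB} are
sharp as well. Let $\alpha=1$, and let $\psi\in C_{0}^{\infty}$ be supported
in the interior of $Q_{1}$. For $u=\delta^{2}\psi^{\delta}$ we have
$$
Du=\delta(D\psi)^{\delta},\qquad D^{2}u=(D^{2}\psi)^{\delta},\qquad
\partial_{t}u=(\partial_{t}\psi)^{\delta}.
$$
By Lemma \ref{lat}, each estimate of Corollary \ref{corA} therefore implies
\eqref{nec}. So for finite $r,s$ it holds only if $(r,s)$ is admissible.

Likewise, the proofs of Corollary \ref{triv} and Lemma \ref{trans} apply with
the pair $(\partial_{t}u+\Delta u,|Du|)$ in place of $(f,P_{1}f)$; in the
first of them take $u=x^{1}$ in $Q_{1}$. Hence the first estimate of
Corollary \ref{corB} implies that $p_{0}\geq p$, $q_{0}\geq q$, and either
$q_{0}\geq p$ or $\Lambda(p/p_{0},q/q_{0})\leq1$. We do not claim that the
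remaining endpoint restrictions are necessary for $Du$, whose kernel has
cancellations.
\end{remark}

\begin{remark}
Theorem 5.6 of \cite{Kr1} also allows one of $p,q$ to be infinite. There it
cannot be improved. Indeed, the proof of \eqref{nec} remains valid, and for
$p=\infty$ the choice $(\xi,\eta)=(0,\beta q)$ gives
$s(\beta-\alpha)\leq q\beta$. For $q=\infty$ the choice $(\beta p,0)$ gives
$r(\beta-\alpha)\leq p\beta$.
\end{remark}

\end{document}
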